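# Multiple Descent of Minimum-Norm Interpolants without Restricted Lower Isometry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the multiple-descent risk bound of Liang, Rakhlin and Zhai for minimum-norm interpolation with inner-product kernels. The original argument rests on a restricted lower isometry property of the kernel matrix. We show that a lower bound on the smallest eigenvalue, which follows from diagonal dominance, is all the spectral information one needs. The proof compares the interpolation weights with Monte Carlo weights, and so reduces both variance and bias to the mean squared error of an i.i.d. average. Several of the original assumptions turn out to be unnecessary.

## 1 Introduction

Let $(x_1,y_1),\dots,(x_n,y_n)\in\mathbb R^d\times\mathbb R$ be i.i.d. copies of $(X,Y)$, and let $\mathcal H$ be the reproducing kernel Hilbert space of a kernel $k$. We consider the estimator

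$$
\widehat f=\operatorname*{argmin}_{f\in\mathcal H}\ \|f\|_{\mathcal H}\quad\text{subject to}\quad f(x_i)=y_i,\quad i=1,\dots,n .
$$

Liang, Rakhlin and Zhai (2020), henceforth LRZ, bounded its risk for $k(x,z)=h(x^\top z/d)$ and $d=n^\alpha$. Their bound peaks whenever $1/\alpha$ is an integer and descends in between. The proof controls the spectrum of each low-degree part of the kernel matrix, using a change of polynomial basis, a fourth-moment inequality, the small-ball method and a covering argument.

Other analyses also need substantial spectral information. Ghorbani et al. (2021) and Zhang, Lu and Lin (2024) obtain sharp results on the sphere, and Mei, Misiakiewicz and Montanari (2022) assume hypercontractivity. Barzilai and Shamir (2024) use uniform bounds on sums of squared eigenfunctions and both extreme eigenvalues of the high-frequency kernel matrix. Gavrilopoulos, Lecué and Shang (2024) revisit the setting of LRZ for polynomial kernels, through a Dvoretzky–Milman theorem and a restricted isomorphy property. Zhou et al. (2026) avoid conditions on eigenfunctions but require a ridge penalty much larger than $1/n$. Closest in spirit, Lin, Chang and Sun (2020) control the noise through the smallest eigenvalue of the kernel matrix, together with an operator-norm comparison of the empirical and population covariances. We need no such comparison for the following theorem.

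**Theorem 1.** Let $\mathcal P_X=\mathcal P^{\otimes d}$, where $\mathcal P$ is centered and not a point mass. Let $k(x,z)=h(x^\top z/d)$, where $h(t)=\sum_{i\ge0}\alpha_it^i$ converges everywhere and all $\alpha_i\ge0$. Fix an integer $\iota\ge1$, a constant $L\ge1$ and $\delta\in(0,1)$. Suppose that

- (a) $\alpha_p>0$ for some $p\ge2\iota+3$;
- (b) $k(x,x)$ is bounded on the support of $\mathcal P_X$;
- (c) $\operatorname{Var}(Y\mid X)\le\sigma_Y^2$, and $f_*(x)=\mathbb E[Y\mid X=x]$ equals $\int k(x,z)\rho_*(z)\,\mathcal P_X(dz)$ for some $\rho_*\in L_2(\mathcal P_X)$.

If $n\le Ld^{\iota+1}$, then with probability at least $1-\delta$ over the design $\mathbf X=(x_1,\dots,x_n)$,

$$
\mathbb E\big[\|\widehat f-f_*\|_{L_2}^2\,\big|\,\mathbf X\big]\le C\big(\sigma_Y^2+\|\rho_*\|_{L_2}^2\big)\Big(\frac{d^\iota}{n}+\frac{n}{d^{\iota+1}}\Big),
$$

where $C$ depends only on $\delta,h,\iota,\mathcal P,L$. For $d=n^\alpha$ with $\alpha\in[\frac1{\iota+1},\frac1\iota)$, the rate is $n^{-\beta}$ with $\beta=\min\{(\iota+1)\alpha-1,\,1-\iota\alpha\}$.

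This is Theorem 1 of LRZ, with the hypotheses of their Theorems 2(i) and 3 written out and several of them removed. We do not need $\alpha_1,\dots,\alpha_\iota>0$, infinite support of $\mathcal P$, $\rho_*\in L_4$, or $n\gtrsim d^\iota\log d$. Their separate variance theorem, including exponential confidence and the case of polynomial kernels, is treated in our Theorem 2.

Write $K=(k(x_i,x_j))_{i,j\le n}$ and $k(\mathbf X,x)=(k(x_i,x))_{i\le n}$. Then

$$
\widehat f(x)=\sum_{i=1}^n w_i(x)y_i,\qquad w(x)=K^{+}k(\mathbf X,x).
$$

When $K$ is singular, we take this formula, with the pseudoinverse $K^+$, as the definition of $\widehat f$. The difficulty is to bound

$$
V=\mathbb E_{x\sim\mathcal P_X}\|w(x)\|^2 .
$$

The idea is as follows. For a unit vector $\psi\in L_2$, the coefficient $\mathbb E_x[\psi(x)w(x)]$ is the vector of optimal weights for integrating functions in $\mathcal H$ against $\psi$ from their values at the $x_i$. The Monte Carlo weights $\psi(x_i)/n$ do the same job, with squared norm and squared error both of order $1/n$. If the smallest eigenvalue of $K$ is bounded below, two accurate weight vectors must be close. Hence every direction $\psi$ contributes $O(1/n)$ to $V$. The polynomials of degree at most $\iota$ account for $d^\iota/n$, and the Taylor remainder of $h$ for $n/d^{\iota+1}$.

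The Monte Carlo average is the surrogate that LRZ introduce for the bias; our observation is that it also controls the variance. We also keep their split by degree and their use of one high Taylor term to bound the smallest eigenvalue. Comparing optimal weights with sampling weights is a known device in kernel quadrature (Bach, 2017) and minimax linear estimation (Hirshberg and Wager, 2021).

## 2 Monte Carlo Weights for Kernel Interpolation

### 2.1 Setup

In this section $\mathcal P_X$ is any distribution and $k$ is any measurable kernel with separable $\mathcal H$. Write $k_x=k(x,\cdot)$, $L_2=L_2(\mathcal P_X)$ and $g(\mathbf X)=(g(x_i))_{i\le n}$. Norms without a subscript are Euclidean or operator norms.

Let $\rho\in L_2$, and suppose that $k(x,x)\le M$ wherever $\rho(x)\neq0$. Define three elements of $\mathcal H$:

$$
T\rho=\mathbb E_x[\rho(x)k_x],\qquad T_n\rho=\frac1n\sum_{i=1}^n\rho(x_i)k_{x_i},\qquad \Delta\rho=T\rho-T_n\rho .
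$$

Since $T_n\rho$ is an average of i.i.d. vectors with mean $T\rho$,

$$
\mathbb E\|\Delta\rho\|_{\mathcal H}^2\le\frac1n\,\mathbb E_x\big[\rho(x)^2k(x,x)\big]\le\frac{M\|\rho\|_{L_2}^2}{n}. \tag{1}
$$

We also use that $\sum_i\big(K^+g(\mathbf X)\big)_i\,k_{x_i}$ is the orthogonal projection of $g\in\mathcal H$ onto the span of $k_{x_1},\dots,k_{x_n}$.

### 2.2 Main Technical Result

**Proposition 1.** Suppose that $k(x,x)\le M$ for all $x$. Let $\mathcal V\subset L_2$ be a subspace of dimension $D$, and let $\varepsilon(z)$ be the $L_2$ distance from $k_z$ to $\mathcal V$. For every $\lambda>0$,

$$
\mathbb E\big[V\,\mathbf 1\{K\succeq\lambda I\}\big]\le2\Big(1+\frac M\lambda\Big)\frac Dn+\frac n{\lambda^2}\,\mathbb E_z\,\varepsilon(z)^2 .
$$

### 2.3 Proof

Fix a design with $K\succeq\lambda I$. For $g\in\mathcal H$ and $a=K^{-1}g(\mathbf X)$, the projection of $g$ has squared norm $a^\top Ka$. Thus $\lambda\|a\|^2\le\|g\|_{\mathcal H}^2$. Moreover, $(T_n\rho)(\mathbf X)=K\rho(\mathbf X)/n$, so

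$$
K^{-1}(T\rho)(\mathbf X)=\frac{\rho(\mathbf X)}n+K^{-1}(\Delta\rho)(\mathbf X).
$$

Together these give

$$
\|K^{-1}(T\rho)(\mathbf X)\|^2\le\frac2{n^2}\|\rho(\mathbf X)\|^2+\frac2\lambda\|\Delta\rho\|_{\mathcal H}^2. \tag{2}
$$

Let $\psi_1,\dots,\psi_D$ be an orthonormal basis of $\mathcal V$, and put $a_j=(\langle k_{x_i},\psi_j\rangle_{L_2})_{i\le n}$. Then $k(\mathbf X,x)=\sum_j\psi_j(x)a_j+r(x)$, where the $i$-th coordinate of $r$ is orthogonal to $\mathcal V$ and has $L_2$ norm $\varepsilon(x_i)$. By Pythagoras,

$$
V=\sum_{j=1}^D\|K^{-1}a_j\|^2+\mathbb E_x\|K^{-1}r(x)\|^2\le\sum_{j=1}^D\|K^{-1}a_j\|^2+\frac1{\lambda^2}\sum_{i=1}^n\varepsilon(x_i)^2. \tag{3}
$$

Since $a_j=(T\psi_j)(\mathbf X)$, we may apply (2) to each term of the first sum. Taking expectations and using (1) and $\mathbb E\|\psi_j(\mathbf X)\|^2=n$ proves the proposition. ∎

## 3 Application to Kernel Ridgeless Regression

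From now on, $k(x,z)=h(x^\top z/d)$ with $h$ entire and $\alpha_i\ge0$, and the input space is the support $\mathcal X$ of $\mathcal P^{\otimes d}$. The law $\mathcal P$ is centered and sub-Gaussian, with variance $\sigma^2>0$. The space $\mathcal V$ consists of the polynomials of degree at most $\iota$, so $D\le(d+1)^\iota$. Positive constants $c,C,d_0$ depend only on $h,\iota,\mathcal P,L$ and may change between occurrences.

Given the design, the labels are independent. Therefore

$$
\mathbb E\big[\|\widehat f-f_*\|_{L_2}^2\,\big|\,\mathbf X\big]\le\sigma_Y^2V+\mathrm{Bias},\qquad \mathrm{Bias}=\big\|\mathbb E[\widehat f\mid\mathbf X]-f_*\big\|_{L_2}^2. \tag{4}
$$

### 3.1 Variance

Theorem 1 needs only Proposition 1 and Markov's inequality to control $V$. The following refinement is proved in the Appendix and is not used for Theorem 1.

**Theorem 2 (Variance).**

(i) Suppose that $\alpha_p>0$ for some $p\ge2\iota+3$. Suppose also that $\mathcal P$ is bounded, or that $h(t)\le Ae^{At^2}$ for some $A$ and all $t\ge0$. If $d\ge d_0$ and $d^\iota\le n\le Ld^{\iota+1}$, then with probability at least $1-e^{-c\min\{d,\sqrt n\}}$,

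$$
V\le C\Big(\frac{d^\iota}n+\frac n{d^{\iota+1}}\Big).
$$

(ii) Suppose that $\alpha_i=0$ for all $i>\iota$. If $d\ge2$ and $n\ge Cd^\iota\log d$, then $V\le4D/n$ with probability at least $1-e^{-cn/d^\iota}$.

In (i) we have $\min\{d,\sqrt n\}\ge n/(Ld^\iota)$, so both parts attain the confidence $1-e^{-\Omega(n/d^\iota)}$ stated by LRZ.

The growth condition in (i) does not appear in their Theorem 2, but it cannot be omitted. If $\mathcal P$ is Gaussian and $K$ is invertible, then $V\ge\|K\|^{-2}\,\mathbb E_xk(x_1,x)^2$. This is infinite for $h(t)=e^{t+t^4}$. Indeed, its finiteness forces the growth condition, because $h(t)^2\,\mathbb P_x(x_1^\top x/d\ge t)\le\mathbb E_xk(x_1,x)^2$ for $t\ge0$. The issue does not arise in their Theorem 1, whose hypothesis (b) makes $\mathcal P$ bounded.

### 3.2 Bias

**Theorem 3 (Bias).** Suppose that $k(x,x)\le M$ on $\mathcal X$ and $f_*=T\rho_*$ with $\rho_*\in L_2$. Then $\mathrm{Bias}\le C_2(\mathbf X)/n$, where

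$$
\mathbb E\,C_2(\mathbf X)\le M^2\|\rho_*\|_{L_2}^2,\qquad \mathbb E\,C_2(\mathbf X)^2\le48M^4\,\mathbb E_x\rho_*(x)^4 .
$$

Theorem 3 of LRZ has an additional term $C_1(\mathbf X)V$, which is thus unnecessary. Combining (4) with Theorems 2(ii) and 3 also gives their risk bound for polynomial kernels.

## 4 Proof of Theorem 1

We use two standard facts about $x\sim\mathcal P^{\otimes d}$ (Vershynin, 2018, Proposition 2.6.1 and Corollary 2.8.3). There is $\kappa=\kappa(\mathcal P)$ such that, for all unit vectors $u$,

$$
\mathbb E\,e^{(u^\top x)^2/\kappa^2}\le2,\qquad\text{and}\qquad\mathbb P\big(\|x\|^2<\sigma^2d/2\big)\le2e^{-cd}. \tag{5}
$$

**Lemma 1.** Let $p\ge2\iota+3$, $\alpha_p>0$, $n\le Ld^{\iota+1}$ and $d\ge d_0$. With probability at least $1-e^{-cd}$, we have $K\succeq\lambda I$ for $\lambda=\frac12\alpha_p(\sigma^2/2)^p$.

*Proof.* Entrywise powers of a Gram matrix are positive semidefinite, so $K\succeq\alpha_pG$ with $G_{ij}=(x_i^\top x_j/d)^p$. We show that $G$ is diagonally dominant.

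Fix $i$ and condition on $x_i$. By (5), we may assume $\|x_i\|^2\ge\sigma^2d/2$. For $j\ne i$, the variables $\xi_j=x_j^\top x_i/\|x_i\|$ are independent, and $|G_{ij}|/G_{ii}=|\xi_j|^p/\|x_i\|^p$. Put $\tau^2=2\kappa^2\log(2n)$ and $\eta_j=\xi_j^2\,\mathbf 1\{|\xi_j|>\tau\}$. Then

$$
\mathbb E\,e^{\eta_j/(2\kappa^2)}\le1+e^{-\tau^2/(2\kappa^2)}\,\mathbb E\,e^{\xi_j^2/\kappa^2}\le1+\frac1n .
$$

By Markov's inequality, $\sum_j\eta_j\le\|x_i\|^2/4$ except with probability $e^{1-\sigma^2d/(16\kappa^2)}$. In that case

$$
\sum_{j\ne i}|\xi_j|^p\le n\tau^p+\Big(\sum_{j\neq i}\eta_j\Big)^{p/2}\le n\tau^p+2^{-p}\|x_i\|^p\le\tfrac12\|x_i\|^p .
$$

The last step holds for large $d$, since $n\tau^p=O(d^{(p-1)/2}\log^{p/2}d)$. A union bound over $i$ and Gershgorin's theorem give $G\succeq\frac12\min_iG_{ii}\,I\succeq\frac12(\sigma^2/2)^pI$. ∎

Now assume (a)–(c). For $s$ in the support of $\mathcal P$ and $x=(s,\dots,s)$, we have $\alpha_ps^{2p}\le k(x,x)$. So $\mathcal P$ is bounded. Let $b$ be the largest value of $|s|$ on its support, and take $M=h(b^2)$.

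Since the $\alpha_i$ are nonnegative, considering $|t|\le1$ and $|t|>1$ separately gives

$$
\Big|h(t)-\sum_{i\le\iota}\alpha_it^i\Big|\le|t|^{\iota+1}\,h(1\vee|t|). \tag{6}
$$

Fix $z\in\mathcal X$ and put $t=z^\top x/d$. As a function of $x$, the truncated series belongs to $\mathcal V$. Also $|t|\le b^2$, and $\mathbb E_xt^{2\iota+2}\le Cd^{-\iota-1}$ by (5). Hence $\varepsilon(z)^2\le Cd^{-\iota-1}$. With $\lambda$ from Lemma 1, Proposition 1 yields

$$
\mathbb E\big[V\,\mathbf 1\{K\succeq\lambda I\}\big]\le C\Big(\frac{d^\iota}n+\frac n{d^{\iota+1}}\Big).
$$

If $d$ is large enough in terms of $\delta$, then $K\succeq\lambda I$ with probability at least $1-\delta/3$. Markov's inequality then gives

$$
V\le\frac{3C}\delta\Big(\frac{d^\iota}n+\frac n{d^{\iota+1}}\Big) \tag{7}
$$

with probability at least $1-2\delta/3$. Only finitely many pairs $(n,d)$ remain. For each of them $V\le nM^2\|K^+\|^2$ is almost surely finite, so (7) holds with the same probability after enlarging $C$ in terms of $\delta$.

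By Theorem 3 and Markov's inequality, $\mathrm{Bias}\le3M^2\|\rho_*\|_{L_2}^2/(\delta n)$ with probability at least $1-\delta/3$. Substituting into (4) completes the proof. ∎

## 5 Proof of Theorem 3

The function $\mathbb E[\widehat f\mid\mathbf X]$ is the orthogonal projection in $\mathcal H$ of $f_*$ onto the span of the $k_{x_i}$, and this span contains $T_n\rho_*$. Since $\|g\|_{L_2}^2\le M\|g\|_{\mathcal H}^2$,

$$
\mathrm{Bias}\le M\big\|f_*-\mathbb E[\widehat f\mid\mathbf X]\big\|_{\mathcal H}^2\le M\|\Delta\rho_*\|_{\mathcal H}^2 .
$$

Set $C_2(\mathbf X)=Mn\|\Delta\rho_*\|_{\mathcal H}^2$. The first moment bound is (1).

For the second, let $Z_i=\rho_*(x_i)k_{x_i}-f_*$ and expand $\mathbb E\|\sum_iZ_i\|_{\mathcal H}^4$. Terms in which some index occurs exactly once vanish. At most $3n^2$ terms remain, and each is at most $\mathbb E\|Z_1\|_{\mathcal H}^4\le16M^2\,\mathbb E_x\rho_*(x)^4$. ∎

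## 6 Discussion

Proposition 1 applies to every bounded kernel and every design distribution. Let $\mu_1\ge\mu_2\ge\cdots$ be the eigenvalues of $T$, and let $\mathcal V$ be spanned by the first $D$ eigenfunctions. The bound becomes

$$
2\Big(1+\frac M\lambda\Big)\frac Dn+\frac n{\lambda^2}\sum_{j>D}\mu_j^2 .
$$

This has the form found by Bartlett et al. (2020) for independent sub-Gaussian features, with $\lambda$ in place of $\sum_{j>D}\mu_j$.

The argument also avoids a delicate step in Section 5 of LRZ. There, $\|K^{-1}v\|$ is bounded by $\|K_0^+\|\,\|v\|$ for $v$ in the range of a low-degree part $K_0\preceq K$. This does not follow from the matrix ordering alone. For $K_0=\operatorname{diag}(1,0)$ and $K=K_0+(1,s)^\top(1,s)$, we have $K^{-1}e_1=(1,-1/s)^\top$.

We have not reproved the restricted lower isometry property itself, nor the corollary of LRZ on neural tangent kernels. Like theirs, our results are upper bounds only.

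## Appendix: Proof of Theorem 2

### A.1 Preparation

Let $q_0=1,q_1,\dots$ be the orthonormal polynomials of $\mathcal P$, a finite list if its support is finite. Take as basis $\psi_1,\dots,\psi_D$ of $\mathcal V$ the products $\prod_{m=1}^dq_{r_m}(x[m])$ with $r_1+\dots+r_d\le\iota$, where $x[m]$ is the $m$-th coordinate of $x$. We have $q_r(s)^2\le(C(1+s^2))^r$ for $r\le\iota$, so the multinomial theorem gives

$$
\Lambda(x):=\sum_{j=1}^D\psi_j(x)^2\le\big(1+C(d+\|x\|^2)\big)^\iota .
$$

Let $B=\{x\in\mathcal X:\|x\|^2\le Rd\}$. By (5), $\mathcal P_X(B^c)\le2^de^{-Rd/\kappa^2}$. Also $\mathbb E\Lambda^2\le Cd^{2\iota}$. Using Cauchy–Schwarz, we can therefore fix a constant $R$ such that, for all $d$,

$$
\mathcal P_X(B^c)\le e^{-d},\qquad\mathbb E[\Lambda\mathbf 1_{B^c}]\le\tfrac12,\qquad\sup_B\Lambda\le Cd^\iota. \tag{8}
$$

The next lemma replaces Markov's inequality. Its proof is a standard stopping argument in the manner of Freedman (1975).

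**Lemma 2.** Let $Z_1,\dots,Z_n$ be independent centered vectors in a separable Hilbert space. Suppose that $\|Z_i\|\le U$ and $\mathbb E\langle Z_i,u\rangle^2\le v\|u\|^2$ for all $u$. Then

$$
\mathbb P\Big(\Big\|\sum_iZ_i\Big\|>2U\sqrt n\Big)\le\exp\Big(-\min\Big\{\frac{\sqrt n}2,\frac{U^2}{8v}\Big\}\Big).
$$

*Proof.* Let $r=2U\sqrt n$ and $S_m=Z_1+\dots+Z_m$, and let $\tau$ be the first $m$ with $\|S_m\|>r$. The martingale differences $\xi_m=\mathbf 1\{m\le\tau\}\langle S_{m-1},Z_m\rangle$ are bounded by $rU$ and have conditional variance at most $vr^2$. If $\tau\le n$, then

$$
r^2<\|S_\tau\|^2\le nU^2+2\sum_{m\le n}\xi_m,
$$

so $\sum_m\xi_m>3r^2/8$. Take $\theta=\min\{1/(rU),1/(8nv)\}$. Since $e^s\le1+s+s^2$ for $|s|\le1$, we have $\mathbb E\,e^{\theta\sum_m\xi_m}\le e^{\theta^2nvr^2}\le e^{\theta r^2/8}$. Hence $\mathbb P(\tau\le n)\le e^{-\theta r^2/4}$, which is the stated bound. ∎

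### A.2 Proof of (i)

For $z\in B$ and $t=z^\top x/d$, (5) gives $\mathbb E_xe^{dt^2/(\kappa^2R)}\le2$. Thus $\mathbb E_xt^{4\iota+4}\le Cd^{-2\iota-2}$. Under either assumption in (i), we also have $\mathbb E_xh(1\vee|t|)^4\le C$ for $d\ge d_0$. By Cauchy–Schwarz, (6) and (8),

$$
\varepsilon(z)^2\le Cd^{-\iota-1},\qquad\|k_z\mathbf 1_{B^c}\|_{L_2}^2\le Ce^{-d/2}\le Cd^{-\iota-1}. \tag{9}
$$

By Lemma 1 and (8), with probability at least $1-e^{-cd}$ we have $K\succeq\lambda I$ and $x_1,\dots,x_n\in B$. On this event (3) is valid, since it requires only $k_{x_i}\in L_2$. Put $\rho_j=\psi_j\mathbf 1_B$. As $k(x,x)\le h(R)$ on $B$, inequality (2) applies to $\rho_j$. Write

$$
a_j=(T\rho_j)(\mathbf X)+\big(\langle k_{x_i}\mathbf 1_{B^c},\psi_j\rangle_{L_2}\big)_{i\le n}.
$$

Using (2) for the first summand and Bessel's inequality for the second, we obtain

$$
V\le\frac4{n^2}\sum_i\Lambda(x_i)+\frac4\lambda\sum_j\|\Delta\rho_j\|_{\mathcal H}^2+\frac1{\lambda^2}\sum_i\Big(2\|k_{x_i}\mathbf 1_{B^c}\|_{L_2}^2+\varepsilon(x_i)^2\Big).
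$$

The first term is at most $Cd^\iota/n$ by (8), and the last is at most $Cn/d^{\iota+1}$ by (9).

For the middle term, let $\zeta(x)=(\rho_j(x)k_x)_{j\le D}\in\mathcal H^D$ and $Z_i=\zeta(x_i)-\mathbb E\zeta$, under the unconditioned law of the sample. Then $\sum_j\|\Delta\rho_j\|_{\mathcal H}^2=n^{-2}\|\sum_iZ_i\|^2$, and $\|Z_i\|\le Cd^{\iota/2}$ by (8). For $u=(u_j)\in\mathcal H^D$, orthonormality of the $\psi_j$ gives

$$
\mathbb E\langle Z_i,u\rangle^2\le\mathbb E_x\Big[\mathbf 1_B(x)\Big\langle k_x,\sum_j\psi_j(x)u_j\Big\rangle_{\mathcal H}^2\Big]\le h(R)\,\mathbb E_x\Big\|\sum_j\psi_j(x)u_j\Big\|_{\mathcal H}^2=h(R)\|u\|^2 .
$$

By Lemma 2 with $U=Cd^{\iota/2}$ and $v=h(R)$, the middle term is at most $Cd^\iota/n$ except with probability $e^{-c\min\{d^\iota,\sqrt n\}}$. A union bound finishes the proof. ∎

### A.3 Proof of (ii)

We follow the least-squares argument of Cohen, Davenport and Leviatan (2013). It uses the matrix Chernoff inequality (Tropp, 2012, Theorem 1.1): if $W_i$ are independent positive semidefinite $D\times D$ matrices with $\|W_i\|\le U$ and $\sum_i\mathbb EW_i\succeq\mu I$, then $\sum_iW_i\succeq\frac\mu2I$ except with probability $De^{-\mu/(8U)}$.

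Take $W_i=\mathbf 1_B(x_i)\,\psi(x_i)\psi(x_i)^\top$, where $\psi=(\psi_1,\dots,\psi_D)^\top$. By (8), we may use $U=Cd^\iota$ and $\mu=n/2$. For $n\ge Cd^\iota\log d$ with $C$ large enough, the failure probability is at most $e^{-cn/d^\iota}$. Outside the failure event,

$$
\|g\|_{L_2}^2\le\frac4n\|g(\mathbf X)\|^2\qquad\text{for all }g\in\mathcal V .
$$

Since $h$ has degree at most $\iota$, every coordinate $w_m$ of $w$ lies in $\mathcal V$. The matrix $(w_m(x_i))_{m,i}=K^+K$ is an orthogonal projection of rank at most $D$. Therefore

$$
V=\sum_{m=1}^n\|w_m\|_{L_2}^2\le\frac4n\|K^+K\|_{\mathrm F}^2\le\frac{4D}n. \qquad∎
$$
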